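\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\z}{{\mathfrak z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Spectral strong multiplicity one]{On an elementary proof of the
spectral \\ strong multiplicity one theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Bhagwat and Rajan: if
$\Gamma_1$, $\Gamma_2$ are uniform lattices in a semisimple Lie group
$G$, and the multiplicities in $L^2(\Gamma_1\backslash G)$ and
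$L^2(\Gamma_2\backslash G)$ agree outside a finite subset of the unitary
dual, then they agree everywhere. The original proof rests on
Harish-Chandra's regularity theorem for characters. We replace that
theorem by an application of the Leibniz rule to the Casimir operator.
\end{abstract}

\maketitle

\section{Introduction}

A newform is determined by all but finitely many of its Hecke
eigenvalues. This is the strong multiplicity one theorem of Atkin and
Lehner. Guided by the parallel between arithmetic and the spectra of
locally symmetric spaces, Bhagwat and Rajan \cite{BR} found a counterpart
of it for lattices in Lie groups. The purpose of this note is to prove
their theorem by elementary means.

Throughout, $G$ is a second countable real Lie group whose Lie algebra
$\g$ is semisimple and non-zero, and $\widehat G$ is its unitary dual. If
$\Gamma$ is a uniform lattice in $G$, the representation $R_\Gamma$ of
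$G$ on $L^2(\Gamma\backslash G)$ by right translations is a Hilbert sum
of irreducibles, in which each $\pi\in\widehat G$ has a finite
multiplicity $m(\pi,\Gamma)$ (\cite[p.~23]{GGP}).

\begin{definition}
Two uniform lattices $\Gamma_1$, $\Gamma_2$ in $G$ are
\emph{representation equivalent} if the functions $m(\cdot,\Gamma_1)$ and
$m(\cdot,\Gamma_2)$ on $\widehat G$ coincide.
\end{definition}

The main theorem of \cite{BR} is the following.

\begin{theorem}\label{main}
Let $\Gamma_1$, $\Gamma_2$ be uniform lattices in $G$. If
$m(\pi,\Gamma_1)=m(\pi,\Gamma_2)$ for all $\pi$ outside a finite subset
of $\widehat G$, then $\Gamma_1$ and $\Gamma_2$ are representation
equivalent.
\end{theorem}

The lattices may have torsion, and $G$ may have compact factors, infinite
centre or several components.

Like Bhagwat and Rajan, we start from the difference
$T(f)=\tr R_{\Gamma_1}(f)-\tr R_{\Gamma_2}(f)$. It depends only on the
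restriction of the test function $f$ to the union $E$ of the conjugacy
classes meeting $\Gamma_1\cup\Gamma_2$, and the problem is to show that
it is zero. In \cite{BR} this is done by showing that $E$ is a closed
null set and invoking Harish-Chandra's theorem that irreducible
characters are locally integrable functions (\cite{HC},
\cite[Theorem 10.25]{Kn}). All the depth of that proof lies in this
citation.

We use instead that $T(p(\Omega)h)=0$ for all test functions $h$, where
$\Omega$ is the Casimir operator and $p$ is a polynomial vanishing at its
eigenvalues on the exceptional representations. It is then enough to
solve the equation $p(\Omega)h=f$ \emph{at the points of $E$}, and a
solution can be written down (Proposition \ref{solve}). No regularity
property of characters is needed, even on the regular set. Nor do we need
admissibility or orbital integrals.

There is a companion result in \cite{BR} for spherical representations,
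that is, those with a non-zero vector fixed by a maximal compact subgroup
$K$. Its setting is that of a Riemannian symmetric space $G/K$, so here
the centre is finite.

\begin{theorem}\label{spherical}
Let $G$ be connected with finite centre, and let $\Gamma_1$, $\Gamma_2$
be torsion-free uniform lattices in $G$. If
$m(\pi,\Gamma_1)=m(\pi,\Gamma_2)$ for all but finitely many spherical
$\pi\in\widehat G$, then the same holds for every spherical $\pi$.
\end{theorem}

The proof of this in \cite{BR} does not involve the regularity theorem.
For completeness we give a condensed form of it in Section \ref{sph}, and
claim no new idea there.

\begin{remark}
Elstrodt, Grunewald and Mennicke \cite[p.~203]{EGM} had earlier treated
the Laplace spectrum for $PSL(2,\R)$ and $PSL(2,\C)$. The method of
\cite{BR} has since been carried over to certain non-uniform lattices
\cite{BM} and, for torsion-free lattices, to arbitrary $K$-types
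\cite{BMS}; both papers again use the regularity theorem. Other methods
give finer results in special situations: see Kelmer \cite{Ke} for
torsion-free lattices in real rank one, and Lauret and Miatello \cite{LM}
for compact $G$. Pujahari and Satpathy \cite{PS} use the heat kernel to
prove the analogue for the Laplacian on functions on compact locally
symmetric manifolds of non-positive curvature.
\end{remark}

\begin{remark}
Proposition \ref{solve} is an explicit case of the classical principle
that a non-zero solution of a linear differential equation cannot be
carried by a non-characteristic hypersurface (cf.\
\cite[Chapter VIII]{Ho}). Considerations of this kind also enter proofs
of the regularity theorem; see Atiyah's lectures \cite{At}. Our
observation is that this principle alone suffices for Theorem \ref{main},
because every element of a uniform lattice is semisimple.
\end{remark}

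\section{Preliminaries}

Everything in this section is standard.

\subsection{Representations and the Casimir operator}
Since $G$ contains a lattice, it is unimodular. Fix a Haar measure. For a
unitary representation $\pi$ and $f\in C_c^\infty(G)$, put
$\pi(f)=\int_G f(g)\pi(g)\,dg$.

Let $B$ be the Killing form of $\g$, and let $(X_i)$ be a basis with
$B(X_i,X_j)=\varepsilon_i\delta_{ij}$, $\varepsilon_i=\pm1$. We view
elements of $\g$ as left invariant vector fields, and so identify every
tangent space of $G$ with $\g$. The Casimir operator is
\[ \Omega=\sum_i\varepsilon_iX_i^2 . \]
For $\pi\in\widehat G$, the operator $d\pi(\Omega)$ on smooth vectors is
symmetric, hence closable. It commutes with $\pi(G)$, because $\Ad(G)$
preserves $B$. By Schur's lemma for closed operators it is a scalar
$\lambda_\pi$, and integration by parts gives
\begin{equation}\label{casimir}
\pi(\Omega f)=\lambda_\pi\,\pi(f),\qquad f\in C_c^\infty(G).
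\end{equation}

Schur's lemma also gives the linear independence of characters and of
spherical functions. The following form covers both (cf.\
\cite[Lemma 16.1.1]{JL}).

\begin{lemma}\label{indep}
Let $S\subset\widehat G$. For each $\pi\in S$, let $t_\pi$ be a non-zero
real number and $v_\pi$ a vector in a Hilbert sum $V_\pi$ of copies of
$\pi$. Suppose that $\sum|t_\pi|\,\|v_\pi\|^2<\infty$ and that
$\sum t_\pi\langle gv_\pi,v_\pi\rangle=0$ for all $g\in G$. Then every
$v_\pi$ is zero.
\end{lemma}

\begin{proof}
Rescaling $v_\pi$, we may assume $t_\pi=\pm1$. In $\bigoplus V_\pi$ put
$v=(v_\pi)$ and $w=(t_\pi v_\pi)$. The orthogonal projection $P$ onto the
closed span of $Gv$ satisfies $Pv=v$ and $Pw=0$. It commutes with $G$, so
it preserves each $V_\pi$ by Schur's lemma. Hence $Pv_\pi=v_\pi$ for all
$\pi$, and $w=Pw=0$.
\end{proof}

\subsection{The trace formula for a compact quotient}
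For $f\in C_c^\infty(G)$, the operator $R_\Gamma(f)$ has the smooth
kernel $\sum_{\gamma\in\Gamma}f(x^{-1}\gamma y)$ on the compact manifold
$\Gamma\backslash G$. It is therefore of trace class, as is $\pi(f)$ for
every $\pi$ occurring in $R_\Gamma$, and
\[
\sum_\pi m(\pi,\Gamma)\tr\pi(f)=\tr R_\Gamma(f)
=\int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma}f(x^{-1}\gamma x)\,dx .
\]
The first sum runs over the $\pi$ which occur, and converges absolutely
(\cite[pp.~171--172]{Wa}).

Now fix uniform lattices $\Gamma_1$, $\Gamma_2$. For $\Sigma\subset G$,
let $\Sigma^G$ be the set of all $G$-conjugates of elements of $\Sigma$.
Put
\[
E=(\Gamma_1\cup\Gamma_2)^G,\quad
t_\pi=m(\pi,\Gamma_1)-m(\pi,\Gamma_2),\quad
T(f)=\sum_{t_\pi\ne0}t_\pi\tr\pi(f).
\]
All that we take from the trace formula is the following:
\begin{equation}\label{vanish}
T(f)=0\quad\text{whenever $f\in C_c^\infty(G)$ is zero at every point of
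$E$.}
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection{Some lemmas on conjugacy classes}
The first two lemmas are well known. The first is a variant of
\cite[Lemmas 3.1 and 3.2]{BR}, and the second is the usual
Jacobson--Morozov contraction argument.

\begin{lemma}\label{closed}
If $\Sigma$ is any subset of a uniform lattice $\Gamma$, then $\Sigma^G$
is closed.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is stable under conjugation by $\Gamma$.
Write $G=\Gamma D$ with $D$ compact. Then
$\Sigma^G=\bigcup_{d\in D}d^{-1}\Sigma d$, which is closed because
$\Sigma$ is closed and $D$ is compact.
\end{proof}

\begin{lemma}\label{ss}
If the conjugacy class of $g\in G$ is closed, then $\Ad g$ is semisimple.
\end{lemma}

\begin{proof}
As all derivations of $\g$ are inner, the Jordan decomposition in
$\operatorname{Aut}(\g)$ reads $\Ad g=s\,e^{\ad N}$, where $s$ is
semisimple, $\ad N$ is nilpotent and $sN=N$. If $[N,Y]=0$, then
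$\ad N\ad Y$ is nilpotent, so $B(N,Y)=0$. Thus
$N\in(\ker\ad N)^\perp=\im\ad N$, say $N=[H,N]$. Since $s$ commutes with
$\ad N$ and fixes $N$, we may replace $H$ by its projection to
$\ker(s-1)$ along $\im(s-1)$. The element $\sigma=g\exp(-N)$ has
$\Ad\sigma=s$, so it commutes with $\exp(tH)$, and
\[
\exp(tH)\,g\,\exp(-tH)=\sigma\exp(e^tN)\longrightarrow\sigma
\qquad(t\to-\infty).
\]
Hence $\sigma$ is conjugate to $g$, and $\Ad g$ is conjugate to $s$.
\end{proof}

\begin{lemma}\label{nonchar}
Every $g\in E$ has an open neighbourhood $U$ carrying a smooth real
function $u$ such that $u=0$ on $E\cap U$, while
$q=\sum_i\varepsilon_i(X_iu)^2$ has no zero in $U$.
\end{lemma}

\begin{proof}
Let $C$ be the conjugacy class of $g$. By Lemma \ref{closed}, both $C$
and $E\setminus C$ are closed. So $E$ coincides with $C$ near $g$, and
$C$, being a closed orbit, is an embedded submanifold. Put $A=\Ad g$ and
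$\z=\ker(A-1)$. The tangent space of $C$ at $g$ is $(1-A^{-1})\g$, which
equals $\z^\perp$ because $A$ preserves $B$. By Lemma \ref{ss} we have
$\g=\z\oplus(1-A^{-1})\g$, so $B$ is non-degenerate on $\z$.

Moreover $\z\neq0$. Otherwise $C$ would be open as well as closed; for
connected $G$ this gives $e\in C$, so $g=e$ and $\z=\g$, a contradiction.
(For disconnected $G$, use the classical fact that a semisimple
automorphism of a non-zero semisimple Lie algebra in characteristic zero
has a non-zero fixed vector \cite{BoM}, \cite{Ja}.)

Hence there is $Z\in\z$ with $B(Z,Z)\ne0$. The covector $B(Z,\cdot)$
annihilates the tangent space of $C$ at $g$, so it is the differential at
$g$ of a linear combination $u$ of local equations for $C$. Then
$q(g)=\sum_i\varepsilon_iB(Z,X_i)^2=B(Z,Z)\ne0$, and any sufficiently
small $U$ will do.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The next proposition takes the place of the regularity theorem.

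\begin{proposition}\label{solve}
Let $p$ be a monic polynomial of degree $n\ge1$. For every
$f\in C_c^\infty(G)$ there is $h\in C_c^\infty(G)$ such that
$p(\Omega)h=f$ at every point of $E$.
\end{proposition}

\begin{proof}
The set $E$ is closed. By a partition of unity we may assume that $f$ is
supported either in $G\setminus E$, in which case we take $h=0$, or in a
set $U$ as in Lemma \ref{nonchar}. For $\varphi\in C^\infty(U)$ and
$k\ge2$, the Leibniz rule gives
\[
\Omega(u^k\varphi)=u^{k-2}\bigl(k(k-1)\,q\,\varphi+u\psi\bigr)
\]
with $\psi$ smooth. Iterating, we see that on the zero set of $u$ the
function $\Omega^j(u^{2n}\varphi)$ vanishes for $j<n$, and equals
$(2n)!\,q^n\varphi$ for $j=n$. This zero set contains $E\cap U$, so we
may take
\[ h=\frac{u^{2n}f}{(2n)!\,q^{\,n}}, \]
extended by zero outside $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S=\{\pi\in\widehat G: t_\pi\neq0\}$. By hypothesis there is a
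non-constant monic polynomial $p$ with $p(\lambda_\pi)=0$ for all
$\pi\in S$. Given $f\in C_c^\infty(G)$, choose $h$ as in Proposition
\ref{solve}. By \eqref{vanish} and \eqref{casimir},
\[
T(f)=T(p(\Omega)h)=\sum_{\pi\in S}t_\pi\,p(\lambda_\pi)\tr\pi(h)=0 .
\]

It remains to apply the linear independence of characters. Let $V_\pi$ be
the space of Hilbert--Schmidt operators on the space of $\pi$, with $G$
acting by left multiplication. Let $\varphi\in C_c^\infty(G)$ and
$v_\pi=\pi(\varphi)$. The sum $\sum|t_\pi|\,\|v_\pi\|^2$ is finite, since
the operators $R_{\Gamma_i}(\varphi)$ are Hilbert--Schmidt. Let $f$ be
the left translate by $g$ of $\varphi*\varphi^*$, where
$\varphi^*(x)=\overline{\varphi(x^{-1})}$. Then
$\pi(f)=\pi(g)\pi(\varphi)\pi(\varphi)^*$, so
\[ \sum_{\pi\in S}t_\pi\langle gv_\pi,v_\pi\rangle=T(f)=0. \]
By Lemma \ref{indep}, $\pi(\varphi)=0$ for all $\pi\in S$ and all
$\varphi$. Letting $\varphi$ run through an approximate identity, we
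conclude that $S$ is empty.
\end{proof}

\begin{remark}
The hypothesis served only to produce $p$. So the conclusion holds
whenever $\lambda_\pi$ takes finitely many values on $S$. This allows
infinite exceptional sets: for $SL(2,\C)$, infinitely many unitary
principal series representations can share one Casimir eigenvalue.
\end{remark}

\section{Proof of Theorem \ref{spherical}}\label{sph}

We follow \cite[Section 4]{BR}. Recall that in a spherical
$\pi\in\widehat G$ the $K$-fixed vectors form a line, spanned by a unit
vector $e_\pi$, and that $\phi_\pi(g)=\langle\pi(g)e_\pi,e_\pi\rangle$ is
real analytic (\cite[Chapter IV]{He}).

\begin{proof}[Proof of Theorem \ref{spherical}]
If $G=K$, both lattices are trivial; so assume $G\ne K$. The set
$E'=E\setminus\{e\}$ is closed by Lemma \ref{closed}. It misses $K$,
because a lattice element conjugate into $K$ has finite order. Thus $K$
and $KE'K$ are disjoint closed sets. As $G$ is connected, the complement
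$W$ of their union $KEK$ is a non-empty open set.

Let $S$ be the finite set of spherical $\pi$ with $t_\pi\ne0$, and put
$\phi=\sum_{\pi\in S}t_\pi\phi_\pi$. For $f\in C_c^\infty(W)$, let
$f^\natural$ be the average of $f$ under left and right translation by
$K$. It vanishes on $E$, and $\pi(f^\natural)=P_K\pi(f)P_K$, where $P_K$
is the orthogonal projection onto the $K$-fixed vectors. By
\eqref{vanish},
\[ \int_Gf(g)\phi(g)\,dg=T(f^\natural)=0 . \]
So $\phi$ vanishes on $W$, and by analyticity on $G$. Lemma \ref{indep}
with $v_\pi=e_\pi$ shows that $S$ is empty.
\end{proof}

\end{document}
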